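\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Windmills and measurable free factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Tserunyan and Tucker-Drob asked whether every maximal amenable
  subrelation of a treeable equivalence relation is a free factor.  In
  this article we show that the answer is no, even for the Bernoulli
  shift of a free group: its orbit relation has an ergodic hyperfinite
  subrelation that lies in no proper free factor.  We also determine
  when the answer is yes.  An amenable subrelation with infinite
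  classes is a free factor exactly when, in some treeing, its classes
  correspond to lines of bounded multiplicity and bounded overlap.
  This criterion is proved by adapting the extreme
  $2$-cells of McCammond and Wise to measured $2$-complexes.  The
  counterexample is a relation that admits no thin track.
\end{abstract}

\maketitle

A maximal amenable subrelation of a treeable equivalence relation
behaves in many respects like a free factor, and Tserunyan and
Tucker-Drob asked whether it always is one
\cite[Question~4.12]{TTD}.  In this article we settle their question in
the negative.  We also give a geometric condition, established using a
variant of the extreme $2$-cells in \cite{MW}, that is
necessary and sufficient for an affirmative answer
(Theorem~\ref{thm:criterion}).  Definitions are collected in
\S~\ref{sec:defs} and earlier work is reviewed in \S~\ref{sec:earlier}.
Windmills are built in \S~\ref{sec:windmills}, their extreme $2$-cells
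produce free factors in \S~\ref{sec:extreme}, the counterexample is
constructed in \S~\ref{sec:tracks}, and the conclusions are drawn in
\S~\ref{sec:apps}.  The main one, contained in Theorem~\ref{thm:main},
reads as follows.

\begin{thm}
  Let $\Gamma$ be a free group of finite rank at least $2$, and let
  $E$ be the orbit relation of the Bernoulli shift of $\Gamma$ on
  $[0,1]^\Gamma$.  Then $E$ is treeable, and it has an ergodic maximal
  amenable subrelation that is not a free factor.
\end{thm}

\section{Basic Definitions}\label{sec:defs}

This section fixes our terminology and lists the standard facts that
we use.

\begin{defn}[Relations]
  Throughout, $E$ is a Borel equivalence relation with countable
  classes on a standard probability space $(X,\mu)$, and the
  $E$-saturation of a null set is null.  Statements about $E$ are
  understood to hold after an invariant null set has been discarded.
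  A \emph{subrelation} is a Borel equivalence relation on $X$
  contained in $E$.  It is \emph{ergodic} if each of its invariant
  Borel sets is null or conull, and \emph{hyperfinite} if it is an
  increasing union of subrelations with finite classes.  In this
  setting hyperfinite and \emph{amenable} mean the same thing
  \cite{CFW}.
\end{defn}

\begin{defn}[Treeings]
  A \emph{treeing} of $E$ is a Borel forest with vertex set $X$ whose
  components are the $E$-classes.  If one exists then $E$ is
  \emph{treeable}.  For example, a free action of a free group is
  treed by the edges $\{x,sx\}$, where $s$ runs over a basis.
\end{defn}

\begin{defn}[Free factors]
  Let $F$ and $Q$ be subrelations.  An \emph{alternating path} is a
  sequence $x_0,\dots,x_n$ with $x_i\neq x_{i+1}$ whose consecutive
  pairs lie alternately in $F$ and $Q$.  We write $E=F*Q$ if $F$ and
  $Q$ generate $E$ and no alternating path of positive length is
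  closed.  Any two $E$-related points are then joined by a unique
  alternating path.  We call $F$ a \emph{free factor}, and it is
  \emph{proper} if $F\neq E$.
\end{defn}

\begin{defn}[Cocycles]
  A \emph{cocycle} is a Borel map $\chi\colon E\to\{\pm1\}$ with
  $\chi(x,y)\chi(y,z)=\chi(x,z)$.  The trivial cocycle is written
  $\one$.  If $u\colon X\to\{\pm1\}$ is Borel then
  $\chi^u(x,y)=u(x)\chi(x,y)u(y)$ is again a cocycle.
\end{defn}

Borel choices from countable sets are made with the Lusin--Novikov
theorem, usually without comment.  We also need the following known
results.

\begin{lem}[Standard facts]\label{lem:standard}
  \leavevmode
  \begin{enumerate}
  \item A Borel graph of bounded degree has a proper Borel colouring
    with finitely many colours, and a Borel maximal independent set
    \cite{KST}.
  \item A hyperfinite relation is the orbit relation of a single Borel
    automorphism \cite{DJK}.
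  \item A subrelation of a treeable relation is treeable \cite{JKL}.
  \item If $E$ is treeable, then an amenable subrelation that is
    nowhere smooth lies in a unique maximal amenable subrelation
    \cite{Bo18,TTD}.  This applies to ergodic amenable subrelations
    when $\mu$ is non-atomic.
  \end{enumerate}
\end{lem}

\section{Measure free factors}\label{sec:earlier}

In this section we recall what was known about amenable free factors
and outline the method.

Gaboriau \cite{Ga05} calls a subgroup a \emph{measure free factor} if
its orbit relation is a free factor for some free probability measure
preserving action of the ambient group.  He proved this for the
boundary subgroup of a once-punctured orientable surface of positive
genus, and asked which cyclic subgroups of a free group have the
property; see also \cite{BTW}.  Alonso \cite{Al} found further
families.  Conley, Gaboriau, Marks and Tucker-Drob obtained the
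conclusion for \emph{every} free action, for elements of certain
special forms \cite[Corollaries~5.19 and~5.20]{CGMT}.  In the surface
case each edge of the Cayley tree lies on two boundary lines, and one
deletes the edges crossed by a one-ended forest in the planar dual.
The rankings of \S~\ref{sec:windmills} replace that forest when more
lines share an edge and there is no dual graph.

For subrelations that need not come from subgroups, the closest work is
that of Bowen \cite{Bo18} and of Tserunyan and Tucker-Drob \cite{TTD}.
Besides Lemma~\ref{lem:standard}(4), it is shown in \cite{TTD} that
maximal amenable subrelations of treeable relations are almost
malnormal.  Free factors have this property too, and the question
answered here asks whether the resemblance goes all the way.

McCammond and Wise \cite{MW} cut a $2$-complex along a graph transverse
to its $1$-skeleton, which we call a track.  In a minimal disc diagram
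the track is a forest with all its leaves on the boundary.  It follows
that the $2$-cells fit together like a tree and that the outermost ones
are extreme.  We quote no theorem from \cite{MW}, but we adapt its
notion of an extreme $2$-cell.  When the classes of a subrelation follow lines with
bounded overlaps, long $2$-cells along the lines meet one another in a
tree-like way.  We use this to give each $2$-cell an edge at which it
is extreme, and collapsing all of them yields a free product.  In the
other direction, a cocycle that is trivial on a subrelation is a track
with no loose ends, and a proper free factor supplies arbitrarily thin
tracks of this kind.  We construct a hyperfinite subrelation for which
every thin track would have loose ends.  That step rests on a counting
argument, which has no counterpart in \cite{MW}.

\section{Windmills}\label{sec:windmills}

In this section we attach $2$-cells to a treeing along a family of
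lines, and we rank the $2$-cells.  Let $T$ be a treeing of $E$.  A
\emph{line} is a bi-infinite embedded path in $T$, with no orientation
or base point.

\begin{defn}[Line systems]
  A \emph{line system} assigns to each $x\in X$ a line $L(x)$ in the
  component of $x$, so that $\{(x,e): e\text{ is an edge of }L(x)\}$
  is Borel.  Its \emph{relation} is $F_L=\{(x,y):L(x)=L(y)\}$.  The
  system is \emph{bounded} if there are integers $d,b\geq1$ such that
  each edge lies on at most $d$ of its lines, and two distinct lines
  of the system share at most $b$ edges.
\end{defn}

From now on a line is a line of a fixed bounded system, and a
\emph{segment} is a finite subpath of positive length together with
the line on which it is taken.  A segment can be recorded by listing
the vertices of its line outward from it, so the segments form a
standard Borel space.

\begin{defn}[Windmills]
  Suppose that each line is divided, in a Borel way, into segments
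  called \emph{blades}.  For each line add a new vertex, its
  \emph{hub}, and join the hub by a \emph{spoke} to each vertex at
  which two consecutive blades of the line meet.  For each blade $R$
  add a $2$-cell, also called $R$, bounded by the blade and the two
  spokes at its ends.  The $2$-cells around one hub form a
  \emph{windmill}, and the union of $T$ with all the windmills is a
  \emph{windmill complex}.
\end{defn}

The name is borrowed from \cite{MW}, where a windmill lies inside a
single $2$-cell.  Ours occupies a whole line of $2$-cells.

\begin{defn}[Rankings]
  A \emph{ranking} is a Borel choice, for each blade $R$, of a positive
  integer $\rho(R)$ and an edge $e(R)$ of $R$, such that every other
  blade containing $e(R)$ has rank greater than $\rho(R)$.
\end{defn}

The only geometry needed to find a ranking is the following
observation.

\begin{lem}[Separated edges]\label{lem:separated}
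  A segment of $L$ with at least $m$ edges contains at least $m/b$
  edges such that no line other than $L$ passes through two of them.
\end{lem}

\begin{proof}
  Take the edges in positions $1,b+1,2b+1,\dots$.  Since $T$ is a
  forest, a line through two of them contains the part of $L$ between
  them.  It then shares more than $b$ edges with $L$, so it is $L$.
\end{proof}

\begin{thm}[Rankings exist]\label{thm:ranking}
  Every bounded line system has a windmill complex with a ranking.
\end{thm}

\begin{proof}
  Put $k=4^{d+1}$.  We first divide each line into \emph{$n$-blocks}
  for every $n\geq0$.  The $0$-blocks are its edges.  Given the
  $n$-blocks, use Lemma~\ref{lem:standard}(1) to choose a maximal Borel
  set of junctions between them such that two chosen junctions on one
  line are separated by at least $k$ blocks.  These junctions cut the
  line into $(n+1)$-blocks, each consisting of at least $k$ and at
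  most $2k$ of the $n$-blocks.  An $n$-block therefore has between
  $k^n$ and $(2k)^n$ edges.

  Say that two $n$-blocks \emph{touch} if they share an edge.  Each
  touches at most $d(2k)^n$ of them, itself included.  For $n\geq2$ we
  may therefore give the $n$-blocks a Borel colouring, with finitely
  many colours, in which distinct blocks touching a common block have
  different colours.  Select each of these colours at random with
  probability $2^{-n}$, making all choices independently.  A block is
  \emph{selected} if its colour is.

  Let $B$ be an $n$-block on $L$, with $n\geq1$.  An edge $e$ of $B$ is
  \emph{usable} if, on each line other than $L$ through $e$, the
  $(n+1)$-block containing $e$ is selected.  Call $B$ \emph{good} if it
  has a usable edge.  All the $(n+1)$-blocks involved touch the
  $(n+1)$-block containing $B$, so distinct ones are selected
  independently.  Each edge is usable with probability at least
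  $2^{-(n+1)(d-1)}\geq4^{-dn}$.  For the edges supplied by
  Lemma~\ref{lem:separated} these events involve disjoint sets of
  lines, so they are independent.  Hence $B$ fails to be good with
  probability at most
  \[(1-4^{-dn})^{k^n/b}\leq\exp(-4^n/b).\]

  Now \emph{mark} every $1$-block, and for $n\geq2$ mark an $n$-block
  if it is selected or if one of its $(n-1)$-blocks is not good.  A
  given $n$-block with $n\geq 2$ is marked with probability at most
  $2^{-n}+2k\exp(-4^{n-1}/b)$, and these bounds have finite sum.  Fix
  $x\in X$.  Its component contains countably many $0$-blocks, so by
  the Borel--Cantelli lemma, almost surely each of them lies in only
  finitely many marked blocks.  By Fubini's theorem we can fix a
  selection of colours for which this holds for almost every $x$.
  Discard the remaining components.

  Take the blades to be the maximal marked blocks.  They divide each
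  line into segments.  If a blade $R$ is an $n$-block, put $\rho(R)=n$.
  The $(n+1)$-block containing $R$ is not marked, so $R$ is good, and
  we let $e(R)$ be a usable edge of $R$.  Any other blade through
  $e(R)$ lies on another line and contains a selected $(n+1)$-block,
  so its rank exceeds $n$.
\end{proof}

\section{Extreme $2$-Cells}\label{sec:extreme}

In this section we collapse a ranked windmill complex $W$ to a forest,
and then read off a free product (Theorem~\ref{thm:factor}).

\begin{defn}[Extreme $2$-cells]
  A member $R$ of a finite set of $2$-cells of $W$ is \emph{extreme}
  if $e(R)$ lies on no other member of the set.
\end{defn}

By the definition of a ranking, a member of greatest rank is extreme.
Thus every non-empty finite set of $2$-cells has an extreme member.

\begin{lem}[Collapsing]\label{lem:collapse}
  Deleting all the edges $e(R)$ from the $1$-skeleton of $W$ leaves a
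  forest $T'$ that meets each component of $W$ in a spanning tree.
\end{lem}

\begin{proof}
  Let $C$ be a cycle in the $1$-skeleton, regarded as a non-zero chain
  modulo $2$.  It contains an even number of spokes at each hub.  Two
  spokes at one hub, together with the segment between them, bound a
  finite union of $2$-cells.  We can therefore cancel all the spokes
  of $C$ by adding boundaries of $2$-cells.  What remains is a cycle
  in $T$, and so it is zero.  Hence $C$ is the boundary of a non-empty
  finite set of $2$-cells.  If $R$ is extreme in this set then $e(R)$
  belongs to $C$, so $C$ does not lie in $T'$.

  It remains to show that the ends of each $e(R)$ are joined in $T'$,
  and we use induction on $\rho(R)$.  They are joined by the rest of
  the boundary of $R$.  A deleted edge on that path is $e(R')$ for some
  blade $R'\neq R$, and $\rho(R')<\rho(R)$ because $R$ contains
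  $e(R')$.  By induction each such edge can be replaced by a path in
  $T'$.
\end{proof}

\begin{thm}[Free factors exist]\label{thm:factor}
  The relation $F_L$ of a bounded line system is a free factor of $E$.
\end{thm}

\begin{proof}
  Take $W$ from Theorem~\ref{thm:ranking} and $T'$ from
  Lemma~\ref{lem:collapse}.  Every component of $T'$ contains a hub.
  At each vertex that is not a hub, choose in a Borel way an edge of
  $T'$ leading strictly closer to the set of hubs.  The chosen edges
  form disjoint trees with one hub each.  Contracting them gives a
  forest $T''$ whose vertices are the hubs, that is, the
  $F_L$-classes.  It has one component for each $E$-class.

  For each edge of $T''$ make a Borel choice of a point in each of the
  two classes that it joins, and join these points by an edge.  Let
  $Q$ be the subrelation generated by the resulting graph $G$ on $X$.
  The edges of $G$ correspond bijectively to those of $T''$, so $F_L$
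  and $Q$ generate $E$.

  A closed alternating path of positive length would contain a
  $Q$-step.  Replace each of its $Q$-steps by a reduced path in $G$,
  and project to $T''$.  No backtrack arises within a $Q$-step.  None
  arises across an $F_L$-step either, since that step joins distinct
  points of a class and each edge of $G$ has at most one end in that
  class.  We obtain a closed reduced path of positive length in a
  forest, which is impossible.  Thus $E=F_L*Q$.
\end{proof}

\section{Thin Tracks}\label{sec:tracks}

In this section we construct a hyperfinite relation $F$ such that no
thin non-trivial cocycle is trivial on $F$ (Theorem~\ref{thm:gap}).

Let $\Gamma$ be a free group of finite rank at least $2$, and let $S$
consist of a basis and its inverses.  Let $\Omega$ be a non-atomic
standard probability space, and give $X=\Omega^\Gamma$ the product
measure $\mu$ and the action $(gx)(g')=x(g'g)$.  We call $x(1)$ the
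\emph{label} of $x$, so the label of $gx$ is $x(g)$.  The action is free
almost everywhere.  Let $E$ be its orbit relation and $T$ the treeing
given by $S$.  Since the action preserves $\mu$, for every Borel map
$q$ with graph in $E$ and every integrable $f$ we have
\begin{equation}\label{eq:transport}
  \int f\,d\mu=\int\sum_{x\in q^{-1}(y)}f(x)\,d\mu(y).
\end{equation}

\subsection{Tracks and widths}

\begin{defn}[Tracks]
  The \emph{track} of a cocycle $\chi$ is the set of edges of $T$ on
  which $\chi=-1$.  Its \emph{width} is
  \[|\chi|=\frac1{|S|}\sum_{s\in S}\mu\{x:\chi(x,sx)=-1\}.\]
\end{defn}

Note that $|\chi\chi'|\leq|\chi|+|\chi'|$, and that $|\chi|=0$ only
when $\chi=\one$.  A cocycle is trivial on a subrelation exactly when
the path in $T$ between any two related points crosses the track an
even number of times.  This is the sense in which the track has no
loose ends.

\begin{lem}[Free factors have thin tracks]\label{lem:thin}
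  If $Q$ is a proper free factor of $E$, then there are cocycles of
  arbitrarily small positive width that are trivial on $Q$.
\end{lem}

\begin{proof}
  Write $E=Q*Q'$.  Since $Q\neq E$, there is $g\neq1$ such that
  $\{x:(x,gx)\in Q'\}$ has positive measure.  Inside this set choose
  Borel sets $Z_1\supset Z_2\supset\cdots$ of positive measure with
  $gZ_1\cap Z_1=\emptyset$ and $\mu(Z_j)\to0$.  Let $u_j$ be $-1$ on
  $Z_j$ and $1$ elsewhere.  Multiplying along alternating paths gives
  a cocycle $\chi_j$ that is trivial on $Q$ and equals $u_j(x)u_j(y)$
  on $Q'$.  It is non-trivial, because $\chi_j(x,gx)=-1$ for
  $x\in Z_j$.  For almost every $x$ and each $s\in S$, the finite
  alternating path from $x$ to $sx$ misses $Z_j$ once $j$ is large.
  Hence $|\chi_j|\to0$.
\end{proof}

We next compare width with a spectral quantity.  Let $\lambda$ be the
probability measure on $\Gamma$ with mass $1/2$ at the identity and
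$1/(2|S|)$ at each element of $S$.  On the real space $L^2(X)$ define
\[(M_\chi f)(x)=\sum_g\lambda(g)\,\chi(x,gx)\,f(gx).\]
This operator is self-adjoint with $0\leq M_\chi\leq1$.  By the cocycle
identity, $M_\chi^\ell$ is given by the same formula with the
convolution power $\lambda^{*\ell}$ in place of $\lambda$.  Put
$\kappa(\chi)=1-\|M_\chi\|$.  This is the infimum over unit vectors of
\[\cE_\chi(f)=\langle(1-M_\chi)f,f\rangle
=\frac1{4|S|}\sum_{s\in S}\int\bigl(f(x)-\chi(x,sx)f(sx)\bigr)^2d\mu(x).\]
For $u\colon X\to\{\pm1\}$ we have $\cE_\chi(u)=|\chi^u|$ and
$M_{\chi^u}=uM_\chi u$.  In particular
\begin{equation}\label{eq:kappa}
  \kappa(\chi^u)=\kappa(\chi)\leq|\chi|.
\end{equation}

The representation of $\Gamma$ on the functions of mean zero is a
multiple of the regular representation.  By Kesten's theorem \cite{Ke},
$M_\one$ has norm $1-\sigma$ on these functions, where
$\sigma\in(0,1]$ does not depend on $\Omega$.  Thus
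$\cE_\one(f)\geq\sigma\|f-\int f\|_2^2$, and for
$u\colon X\to\{\pm1\}$ this reads
\begin{equation}\label{eq:ergodic}
  1-\Bigl(\int u\Bigr)^2\leq|\one^u|/\sigma.
\end{equation}
The next lemma is a Cheeger inequality of the type familiar for signed
graphs; compare \cite{BSS}.

\begin{lem}[Tightening a track]\label{lem:tighten}
  If $\kappa(\chi)<t\leq\sigma/2$, then $|\chi^u|\leq8t/\sigma$ for
  some Borel $u\colon X\to\{\pm1\}$.
\end{lem}

\begin{proof}
  Choose a unit vector $f$ with $\cE_\chi(f)<t$, write $f=u|f|$ with
  $u=\pm1$, and let $c=\int|f|$.  Since
  $\cE_\one(|f|)\leq\cE_\chi(f)$, we have
  \[1-c^2=\bigl\|\,|f|-c\,\bigr\|_2^2=\|f-cu\|_2^2\leq t/\sigma\leq1/2.\]
  Now $\sqrt{\cE_\chi}$ is a seminorm bounded by the $L^2$-norm, so
  \[c\sqrt{|\chi^u|}=\sqrt{\cE_\chi(cu)}\leq\sqrt t+\sqrt{t/\sigma}
  \leq2\sqrt{t/\sigma}.\]
  Squaring and using $c^2\geq1/2$ gives the result.
\end{proof}

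\subsection{Sampling}

A thin track carries little information, so it cannot be adjusted to
fit many independent random tests, even if it is chosen after the
tests are known.  The next lemma makes this precise.  Counting in
finite models in this way is a standard technique, used for sofic
entropy in \cite{Bo10} and for factors of independent processes in
\cite{BS}.  We write $H(\alpha)$ for the Shannon entropy, in natural
units, of a function $\alpha$ with finitely many values.

Suppose that $\Omega=\Omega'\times\cW$ with a product measure, where
$\cW$ is finite with distribution $\nu$.  Write $w(x)$ for the
$\cW$-part of the label of $x$.  Call a function on $X$ \emph{blind} if
it does not depend on the $\cW$-part of any coordinate.

\begin{lem}[Sampling]\label{lem:sampling}
  Let $\alpha\colon X\to\cA$ be any Borel map to a finite set, let
  $K\subset\Gamma$ be finite, and put
  $\alpha_K(x)=(\alpha(gx))_{g\in K}$.  Let $n$ and $\phi_{p,w}$, for
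  $p\in\cA^K$ and $w\in\cW$, be bounded blind Borel functions with
  $|\phi_{p,w}|\leq n$.  Put $\bar\phi_p=\sum_w\nu(w)\phi_{p,w}$.  Then
  \[\Bigl|\int\bigl(\phi_{\alpha_K(x),w(x)}(x)
  -\bar\phi_{\alpha_K(x)}(x)\bigr)\,d\mu(x)\Bigr|
  \leq\|n\|_2\sqrt{2H(\alpha)}.\]
\end{lem}

\begin{proof}
  Approximate $\alpha$ in measure by a function of finitely many
  coordinates.  Replace $n$ and the $\phi_{p,w}$ by their conditional
  expectations given a large finite set of coordinates.  This preserves
  the hypotheses and changes both sides by arbitrarily little.  We may
  therefore assume that all the functions in the statement depend only
  on the coordinates in a finite set $B\subset\Gamma$.

  Let $\Delta$ run through finite quotients of $\Gamma$ in which $B$
  embeds, with $|\Delta|\to\infty$.  Choose independent labels
  $\omega(i)\in\Omega$ for $i\in\Delta$, and define $x_i\in X$ by
  $x_i(g)=\omega(gi)$, so that $gx_i=x_{gi}$.  The restriction of
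  $x_i$ to $B$ has the product distribution, and it is independent of
  the restriction of $x_j$ for all but at most $|B|^2$ values of $j$.
  By Chebyshev's inequality, the average over the $x_i$ of a bounded
  function of the coordinates in $B$ converges in probability to its
  integral.

  Fix $\delta>0$ and $t>0$ with
  $t^2>2(\|n\|_2^2+\delta)(H(\alpha)+\delta)$.  Let $\cP$ be the set of
  maps $\Delta\to\cA$ whose empirical distribution has entropy at most
  $H(\alpha)+\delta$.  The usual bound on multinomial coefficients
  gives
  \[|\cP|\leq(|\Delta|+1)^{|\cA|}\,e^{(H(\alpha)+\delta)|\Delta|}.\]
  With probability tending to $1$, the map $i\mapsto\alpha(x_i)$
  belongs to $\cP$ and
  \begin{equation}\label{eq:weights}
    \sum_i n(x_i)^2\leq(\|n\|_2^2+\delta)|\Delta|.
  \end{equation}

  Condition on the $\Omega'$-parts of all the labels, and assume that
  they satisfy \eqref{eq:weights}.  For a \emph{fixed} $p\in\cP$ put
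  $p_i=(p(gi))_{g\in K}$.  By blindness the variables
  \[\phi_{p_i,w(x_i)}(x_i)-\bar\phi_{p_i}(x_i)\qquad(i\in\Delta)\]
  are independent with mean zero, and the $i$-th lies in an interval
  of length $2n(x_i)$.  By Hoeffding's inequality \cite{Ho}, their
  average exceeds $t$ in absolute value with probability at most
  \[2\exp\Bigl(-\frac{t^2|\Delta|}{2(\|n\|_2^2+\delta)}\Bigr).\]
  The product of this bound with $|\cP|$ tends to $0$.  So with
  probability tending to $1$ the average is at most $t$ in absolute
  value for every $p\in\cP$ at once, and in particular for
  $p(i)=\alpha(x_i)$.  For this $p$ the average converges in
  probability to the integral in the statement.  Letting $\delta$ and
  $t$ decrease completes the proof.
\end{proof}

\subsection{The construction}

Write $\eta(t)=-t\log t-(1-t)\log(1-t)$ with $\eta(0)=0$.  This function
is concave, and it increases on $[0,1/2]$.

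\begin{defn}[Parameters]\label{def:parameters}
  Put $D_0=1$.  For $k\geq1$ choose inductively an integer $N_k\geq2$
  and define $D_k$ so that
  \begin{equation}\label{eq:N}
    D_{k-1}\,\eta(1/N_k)\leq\frac1{100k},\qquad D_k=4N_kD_{k-1}.
  \end{equation}
  Next choose $\sigma^2/100\geq\theta_1>\theta_2>\cdots$ tending to $0$
  such that
  \begin{equation}\label{eq:theta}
    D_{k-1}\,|S|\,\eta(16\theta_k/\sigma)\leq\frac1{100}.
  \end{equation}
  Finally choose positive integers $\ell_k$ such that
  \begin{equation}\label{eq:ell}
    \sqrt{D_{k-1}}\,(1-\theta_{k+1})^{\ell_k}\leq\frac1{100k}.
  \end{equation}
\end{defn}

Take $\Omega=[0,1]\times\prod_{k\geq1}\cW_k$, where
$\cW_k\subset\Gamma$ is the support of $\lambda^{*\ell_k}$ and carries
that measure.  We call the factor $[0,1]$ \emph{level $0$} and the
factor $\cW_k$ \emph{level $k$}.  Write $w_k(x)\in\Gamma$ for the
level~$k$ part of the label of $x$.

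\begin{defn}[The relation $F$]\label{def:F}
  Fix $a\in S$.  Apply Lemma~\ref{lem:standard}(1), in the free part
  of $[0,1]^\Gamma$, to the graph joining $x$ to $a^jx$ for
  $0<|j|<N_k$.  A maximal independent set gives a set $A_k\subset X$
  that depends only on level $0$ and has $\mu(A_k)\leq1/N_k$.  Let
  $r_k(x)=a^jx$, where $j\geq0$ is least with $a^jx\in A_k$.  By
  maximality $j<2N_k$, so the fibres of $r_k$ have at most $2N_k$
  points.  Define
  \[q_0(x)=x,\qquad q_k(x)=r_k\bigl(w_k(y)\,y\bigr)
  \quad\text{where }y=q_{k-1}(x).\]
  Let $F_k=\{(x,x'):q_k(x)=q_k(x')\}$ and $F=\bigcup_kF_k$.
\end{defn}

Thus at stage $k$ each class takes a long random step, and the classes
that land near one another are merged.  The group element carrying $x$
to $q_k(x)$ has bounded length and depends only on levels $0,\dots,k$.
It follows that $n_k(y)=|q_k^{-1}(y)|$ is bounded and depends only on
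those levels.  Since $F_{k-1}\subset F_k$, the relation $F$ is
hyperfinite.

It is important that the following bound does not involve the step
lengths $\ell_k$.

\begin{lem}[Class sizes]\label{lem:sizes}
  For every $k$ we have $\|n_k\|_2^2\leq D_k$.
\end{lem}

\begin{proof}
  This is clear for $k=0$.  For $k\geq1$ put $\nu=\lambda^{*\ell_k}$,
  and let $I_w(z)$ be the indicator of the event $w_k(w^{-1}z)=w$.  The
  number of points that land on $z$ before $r_k$ is applied is
  \[J(z)=\sum_{w\in\cW_k}n_{k-1}(w^{-1}z)\,I_w(z).\]
  The $I_w$ depend on distinct coordinates at level $k$.  They are
  therefore independent of one another and of the lower levels, and
  $\int I_w=\nu(w)$.  Expanding the square and applying the
  Cauchy--Schwarz inequality to the off-diagonal terms gives
  \[\int J^2\leq\Bigl(\sum_w\nu(w)+\sum_{w\neq w'}\nu(w)\nu(w')\Bigr)
  \|n_{k-1}\|_2^2\leq2D_{k-1}.\]
  Now $n_k(y)$ is the sum of $J$ over the at most $2N_k$ points of
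  $r_k^{-1}(y)$, so $n_k(y)^2\leq2N_k\sum_{z\in r_k^{-1}(y)}J(z)^2$.
  By \eqref{eq:transport}, $\|n_k\|_2^2\leq4N_kD_{k-1}=D_k$.
\end{proof}

\begin{lem}[One level]\label{lem:level}
  Let $k\geq1$ and let $\chi$ be a cocycle.  Let $h\colon X\to[-1,1]$
  be a Borel function that does not depend on level $k$, and let
  $v\colon X\to\{\pm1\}$ be a Borel function equal to $1$ outside
  $A_k$.  Put
  \[m(y)=\sum_{x\in q_{k-1}^{-1}(y)}h(x)\chi(x,y).\]
  Then $\|m\|_2^2\leq D_{k-1}$, and
  \[\Bigl|\int h(x)\,\chi(x,q_kx)\,v(q_kx)\,d\mu(x)\Bigr|
  \leq\|M_\chi^{\ell_k}m\|_2+
  \sqrt{2D_{k-1}\bigl(|S|\,\eta(|\chi|)+\eta(1/N_k)\bigr)}.\]
\end{lem}

\begin{proof}
  The first claim follows from $|m|\leq n_{k-1}$.  Put
  $\hat v(z)=\chi(z,r_kz)v(r_kz)$ and
  \[\Phi_w(y)=m(y)\,\chi(y,wy)\,\hat v(wy)\qquad(w\in\cW_k).\]
  By the cocycle identity and \eqref{eq:transport}, the integral in the
  statement equals $\int\Phi_{w_k(y)}(y)\,d\mu(y)$.  On the other hand
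  \[\sum_w\lambda^{*\ell_k}(w)\int\Phi_w\,d\mu
  =\langle m,M_\chi^{\ell_k}\hat v\rangle
  =\langle M_\chi^{\ell_k}m,\hat v\rangle,\]
  which has absolute value at most $\|M_\chi^{\ell_k}m\|_2$.

  We compare these two quantities using Lemma~\ref{lem:sampling}, with
  $\cW=\cW_k$, $n=n_{k-1}$ and
  \[\alpha(x)=\bigl((\chi(x,sx))_{s\in S},\,v(x)\bigr).\]
  By subadditivity of entropy and concavity of $\eta$, we have
  $H(\alpha)\leq|S|\,\eta(|\chi|)+\eta(1/N_k)$.  In the formula for
  $\Phi_w(y)$, expand each value of $\chi$ as a product along a
  reduced path in $T$.  All these paths stay within a bounded distance
  of $y$.  Hence there is a finite set $K$ such that $\chi$ and $v$
  enter the formula only through $\alpha_K(y)$.  The other ingredients
  are the set $\{g:q_{k-1}(gy)=y\}$, the values $h(gy)$, and the power
  of $a$ carrying $wy$ to $r_k(wy)$.  None of these depends on level
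  $k$.  Substituting an arbitrary pattern $p$ for $\alpha_K(y)$
  therefore defines a blind function $\phi_{p,w}$, with
  $\Phi_w(y)=\phi_{\alpha_K(y),w}(y)$.  It is a sum of $n_{k-1}(y)$
  terms of absolute value at most $1$.  Lemmas~\ref{lem:sampling}
  and~\ref{lem:sizes} now give the stated bound.
\end{proof}

We apply this lemma twice, first to the trivial cocycle and then to a
thin one.

\begin{lem}[Ergodicity]\label{lem:ergodicF}
  The relation $F$ is ergodic.
\end{lem}

\begin{proof}
  Let $u\colon X\to\{\pm1\}$ be Borel and $F$-invariant.  Let
  $h\colon X\to[-1,1]$ have mean zero and depend on finitely many
  levels, and take $k$ above these levels.  Since $u$ is constant on
  the fibres of $q_k$, we can write $u=v\circ q_k$ with $v=1$ outside
  $A_k$.  Apply Lemma~\ref{lem:level} with $\chi=\one$.  By
  \eqref{eq:transport} the function $m$ has mean zero, so
  $\|M_\one^{\ell_k}m\|_2\leq(1-\sigma)^{\ell_k}\sqrt{D_{k-1}}$.  As
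  $\theta_{k+1}\leq\sigma$, the bounds \eqref{eq:ell} and \eqref{eq:N}
  give
  \[\Bigl|\int hu\Bigr|\leq\frac1{100k}+\sqrt{\frac2{100k}}.\]
  Letting $k\to\infty$ shows that $\int hu=0$.  Such functions $h$ span
  a dense subspace of the functions of mean zero, so $u$ is constant.
\end{proof}

\begin{thm}[No thin tracks]\label{thm:gap}
  If a cocycle $\chi$ is trivial on $F$ and $|\chi|\leq\theta_1$, then
  $\chi=\one$.
\end{thm}

\begin{proof}
  Put $\kappa=\kappa(\chi)$, so that $\kappa\leq\theta_1$ by
  \eqref{eq:kappa}.  For any $t$ with $\kappa<t\leq2\theta_1$,
  Lemma~\ref{lem:tighten} gives $u$ with $|\chi^u|\leq8t/\sigma$.
  Since $\one^u=\chi\chi^u$ and $\theta_1\leq\sigma^2/100$, we have
  \[|\one^u|\leq\theta_1+16\theta_1/\sigma\leq17\sigma/100.\]
  By \eqref{eq:ergodic}, after replacing $u$ by $-u$ if necessary,
  \begin{equation}\label{eq:large}
    \int u\geq9/10.
  \end{equation}

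  Suppose first that $\kappa>0$.  Choose $k$ with
  $\theta_{k+1}<\kappa\leq\theta_k$ and take $t=2\kappa$, so that
  $|\chi^u|\leq16\theta_k/\sigma$.  For $y$ in the image of $q_k$,
  define $v(y)=\chi(x,y)u(y)$, where $x$ is any point of
  $q_k^{-1}(y)$.  This does not depend on $x$, because $\chi$ is
  trivial on $F_k$.  Put $v=1$ elsewhere.  Then
  \[u(x)=\chi^u(x,q_kx)\,v(q_kx).\]
  Apply Lemma~\ref{lem:level} to $\chi^u$, with $h=1$.  By
  \eqref{eq:kappa} we have $\|M_{\chi^u}\|\leq1-\theta_{k+1}$.  Hence
  \eqref{eq:ell}, \eqref{eq:theta} and \eqref{eq:N} give
  \[\int u\leq\frac1{100}
  +\sqrt{2\Bigl(\frac1{100}+\frac1{100}\Bigr)}=\frac{21}{100},\]
  which contradicts \eqref{eq:large}.

  Therefore $\kappa=0$.  Letting $t\to0$ gives functions $u_j$
  satisfying \eqref{eq:large} with $|\chi^{u_j}|\to0$.  Since
  $\one^{u_iu_j}=\chi^{u_i}\chi^{u_j}$, the bound \eqref{eq:ergodic}
  shows that $(\int u_iu_j)^2\to1$ as $i,j\to\infty$.  Also
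  $\int u_iu_j>0$ by \eqref{eq:large}.  So $(u_j)$ is a Cauchy sequence
  in $L^2(X)$, and its limit $u\colon X\to\{\pm1\}$ has $|\chi^u|=0$.
  This says that $\chi(x,y)=u(x)u(y)$.  As $\chi$ is trivial on $F$,
  the function $u$ is $F$-invariant.  It is constant by
  Lemma~\ref{lem:ergodicF}, and so $\chi=\one$.
\end{proof}

\section{Applications to free factors}\label{sec:apps}

We now answer the question of Tserunyan and Tucker-Drob using
Theorem~\ref{thm:gap}, and then record what Theorem~\ref{thm:factor}
gives in the positive direction.

\subsection{Maximal amenable subrelations}

\begin{thm}\label{thm:main}
  Let $E$ be the orbit relation of the Bernoulli shift on
  $[0,1]^\Gamma$, where $\Gamma$ is free of finite rank at least $2$.
  Then $E$ has an ergodic hyperfinite subrelation $F$ that lies in no
  proper free factor.  The maximal amenable subrelation containing $F$
  is ergodic and is not a free factor of $E$.
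\end{thm}

\begin{proof}
  The label space $\Omega$ of \S~\ref{sec:tracks} is isomorphic to
  $[0,1]$, so we may take $F$ from Definition~\ref{def:F}.  It is
  hyperfinite, and it is ergodic by Lemma~\ref{lem:ergodicF}.  If a
  proper free factor contained $F$, then Lemma~\ref{lem:thin} would
  give a cocycle $\chi$ trivial on $F$ with $0<|\chi|\leq\theta_1$,
  contrary to Theorem~\ref{thm:gap}.

  By Lemma~\ref{lem:standard}(4) there is a maximal amenable
  subrelation $\hat F$ containing $F$, and it is ergodic because $F$
  is.  A free probability measure preserving action of a non-amenable
  group has a non-amenable orbit relation, so $\hat F\neq E$.  Hence
  $\hat F$ is not a free factor.
\end{proof}

\begin{rem}[Other bases]
  All non-trivial Bernoulli shifts of $\Gamma$ are orbit equivalent
  \cite{Bo11}, so Theorem~\ref{thm:main} holds for each of them.
\end{rem}

What $\hat F$ lacks is precisely a bounded line system.

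\begin{thm}\label{thm:criterion}
  Let $E$ be treeable and let $F$ be an amenable subrelation with
  infinite classes.  Then $F$ is a free factor of $E$ if and only if
  it is the relation of a bounded line system in some treeing of $E$.
\end{thm}

\begin{proof}
  One direction is Theorem~\ref{thm:factor}.  Conversely, let $E=F*Q$.
  By Lemma~\ref{lem:standard}, $F$ is generated by a Borel automorphism
  $f$, and $Q$ has a treeing.  Adding the edges $\{x,f(x)\}$ to that
  treeing gives a treeing of $E$.  In it the $f$-orbits are pairwise
  disjoint lines, and they form a bounded line system with relation
  $F$.
\end{proof}

\subsection{Cyclic subgroups}

Subrelations that come from subgroups are better behaved than
$\hat F$.  The following corollary places no restriction on the action,
and $\mu$ need only be quasi-invariant.

\begin{cor}\label{cor:cyclic}
  Let $C$ be a maximal cyclic subgroup of a non-trivial countable free
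  group $\Gamma$.  For every free Borel action of $\Gamma$ on
  $(X,\mu)$, the orbit relation of $C$ is a free factor of the orbit
  relation of $\Gamma$.
\end{cor}

\begin{proof}
  Let $\Gamma$ act on the right of its Cayley tree with edges
  $\{g,sg\}$.  Let $A$ be the axis of $C$, and let $c$ be the number of
  $C$-orbits of edges in $A$.  Since $C$ is maximal cyclic, it is the
  full stabilizer of $A$.  Hence $L(x)=Ax$ is a line system whose
  relation is the orbit relation of $C$.

  The action on edges is free, so an edge lies on at most $c$
  translates of $A$.  If two translates share more than $c^2$ edges,
  then two of the shared edges lie in one orbit under each of the two
  stabilizers.  The stabilizers then have a non-trivial element in
  common, and both translates are its axis.  So the system is bounded,
  and Theorem~\ref{thm:factor} applies.
\end{proof}

\end{document}
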